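# A short proof of the Galois theory of clusters and generalized constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lehtonen determined the closed sets on both sides of the Galois connection between operations and clusters on an arbitrary nonempty set. His description of the closed sets of clusters is proved using clusters of infinite arity and a counterexample that is minimal in three senses. We give a direct proof consisting of one explicit conjunctive minor, one set identity and an induction on breadth. It needs only some of his closure conditions. The same minor proves his theorem on generalized constraints, without the order-theoretic lemmas used before. We prove all four theorems of his paper from the definitions.

## 1. Introduction

### Known results

Geiger [5] and Bodnarchuk, Kaluzhnin, Kotov and Romov [2] described the Galois connection between operations and relations on a finite set. Szabó [11] and Pöschel [10] treated infinite sets. Pippenger [9] developed an analogue for functions from one finite set to another, and Couceiro and Foldes [3] extended it to infinite sets by means of conjunctive minors. Hellerstein [6] introduced generalized constraints to describe classes of finite functions that need not be closed under identification of variables.

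Lehtonen [8] extended Hellerstein's theory to arbitrary sets. He also introduced clusters, which describe classes of operations closed under composition but not necessarily under identification of variables. His Theorems 6.6, 5.1, 4.5 and 3.2 are Theorems 1–4 below. Theorem numbers and comparisons refer to the arXiv version of [8].

Couceiro and Lehtonen [4] later treated classes without projections, using systems of pointed multisets and again following the proof technique of [3]. The related theories of Behrisch [1] and Jeřábek [7] have different dual objects and closure conditions. The simplest earlier proofs of Theorems 1 and 3 that I know are those in [8].

### What is new

The main difficulty is to show that a set $\mathcal T$ of clusters satisfying the closure conditions is Galois closed. The proof in [8] has four stages.

1. It extends clusters and minors to infinite ordinal arities. A composition theorem for minor schemes is needed to show that this produces no new finitary clusters.
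2. It chooses a nonmember of $\mathcal T$ that is minimal with respect to breadth, deletion of rows and quotients.
3. It forms three auxiliary extremal clusters and shows that a critical matrix has distinct rows.
4. It extracts a separating operation from an infinitary cluster and verifies it with another infinitary minor.

We replace these stages by formula (2) and identity (3) below. All arities stay finite, minor schemes are never composed, and no extremal cluster is chosen. The proof also shows that local closure, the trivial clusters of positive breadth, and all dividend rules but one can be omitted from the hypotheses.

For generalized constraints, [8] also relies on two lemmas of Hellerstein about maximal elements in $(\mathbb N\cup\{\infty\})^k$, one of them a form of Dickson's lemma. Our proof of Theorem 3 needs neither these lemmas nor infinite arities.

### Credit for the ingredients

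Indexing variables by $A^n$, so that an assignment is the table of a function, is the classical device of Pol–Inv theory [2, 5, 10]. We apply it to maps $A^n\to A^q$ for all $q$ at once.

Two devices come from [8]: taking a quotient to remove the columns that an operation does not touch, and adjoining all single columns so that the dividend rule applies. The proof of Theorem 2 uses Lehtonen's separating cluster, described so that its invariance is immediate. The proof of Theorem 4 is the known one and is included for completeness. No result from the literature is assumed.

## 2. Definitions and statements

Fix a nonempty set $A$ of any cardinality, and write $[m]=\{1,\dots,m\}$.

**Matrices.** A matrix has entries in $A$, a finite positive number of rows, and a finite number of columns, called its *width*. A matrix of width $0$ is denoted by $\varepsilon$. We write $[X|Z]$ for two matrices placed side by side.

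If $X$ has width $n$ and $g$ is a map defined on $A^n$, then $gX$ is obtained by applying $g$ to each row. Thus $gX$ is a column when $g\colon A^n\to A$, and a matrix of width $q$ when $g\colon A^n\to A^q$.

**Operations.** An operation is a map $A^n\to A$ with $n\ge1$. For a class $\mathcal F$ of operations and a matrix $D$ of width $n\geq 1$, put
$$\mathcal FD=\{fD: f\in\mathcal F \text{ is } n\text{-ary}\}.$$
The class $\mathcal F$ is *locally closed* if it contains every $g$ that agrees, on each finite subset of its domain, with some member of $\mathcal F$ of the same arity. Equivalently, it contains every $n$-ary $g$ such that $gD\in\mathcal FD$ for all $D$ of width $n$.

Closure under permutation of variables and addition of dummy variables is the same as closure under *injective substitutions*
$$g(x_1,\dots,x_n)=f(x_{s(1)},\dots,x_{s(k)}),\qquad s\colon[k]\to[n]\text{ injective}.$$
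The *composition* of a $k$-ary $f$ with an $n$-ary $g$ is
$$(f*g)(x_1,\dots,x_{n+k-1})=f\bigl(g(x_1,\dots,x_n),x_{n+1},\dots,x_{n+k-1}\bigr).$$

**Clusters.** In [8], an $m$-ary cluster is a downward closed set of finite multisets on $A^m$. We identify it with the set of matrices whose multiset of columns belongs to it. So an *$m$-ary cluster* is a set of matrices with $m$ rows that is closed under permuting and deleting columns.

For an $n$-ary operation $f$, an *$f$-step* is a replacement
$$[X|Z]\longmapsto[fX|Z],$$
where $X$ has width $n$ and $Z$ may be $\varepsilon$. The operation $f$ *satisfies* a cluster if the cluster is closed under $f$-steps. Let $\operatorname{Inv}\mathcal F$ be the set of clusters satisfied by all members of $\mathcal F$. Let $\operatorname{Pol}\mathcal T$ be the set of operations satisfying all members of $\mathcal T$.

The *equality cluster* $E$ consists of the two-row matrices whose rows are equal. The *trivial cluster* $\Omega_m^p$ of breadth $p$ consists of all matrices with $m$ rows and width at most $p$. In particular, $\Omega_m^0=\{\varepsilon\}$ differs from the *empty cluster* $\emptyset$. The *quotient* of an $m$-ary cluster $\Phi$ by a matrix $S$ with $m$ rows is the cluster
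$$\Phi/S=\{X:[X|S]\in\Phi\}.$$

**Conjunctive minors.** A *scheme* consists of a set $V$ disjoint from $[m]$ and a nonempty family of maps $h_j\colon[k_j]\to[m]\cup V$, $j\in J$. As in [8], $V$ and $J$ may be infinite. If $y=(y_v)_{v\in[m]\cup V}$ is a family of rows of equal length, let $y\circ h_j$ be the matrix with rows $y_{h_j(1)},\dots,y_{h_j(k_j)}$.

Given $k_j$-ary clusters $\Phi_j$, their *conjunctive minor* via this scheme consists of the matrices, of any width $q\ge0$, whose rows $y_1,\dots,y_m$ satisfy
$$\exists\,(y_v)_{v\in V}\in(A^q)^V\quad\forall j\in J:\quad y\circ h_j\in\Phi_j. \tag{1}$$
This is the definition of [8] written by rows: the Skolem maps used there are the $q$ coordinates of $v\mapsto y_v$. The result is a cluster, since coordinates can be permuted or deleted in all rows at once.

Intersections are conjunctive minors, with $V=\emptyset$ and every $h_j$ the identity. The $m$-ary clusters $\emptyset$ and $\Omega_m^0$ are conjunctive minors of their unary versions, with $V=\emptyset$ and $h(1)=1$.

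**Closure conditions.** A set $\mathcal T$ of clusters is:

- *locally closed* if it contains an $m$-ary cluster $\Phi$ whenever it contains $\Phi\cap\Omega_m^p$ for all $p\ge0$;
- *closed under $p$-dividends* if it contains an $m$-ary cluster $\Phi\supseteq\Omega_m^p$ whenever it contains $\Phi/S$ for all $S$ of width at least $p$;
- *closed under dividends* if it is closed under $p$-dividends for all $p\ge0$.

Closure under unions refers to arbitrary families of clusters of the same arity.

**Theorem 1.** *For a set $\mathcal T$ of clusters on $A$, the following are equivalent.*

*(i) $\mathcal T$ is locally closed, contains $E$, the unary empty cluster and every $\Omega_1^p$, and is closed under conjunctive minors, unions, quotients and dividends.*

*(ii) $\mathcal T=\operatorname{Inv}\mathcal F$ for some class $\mathcal F$ of operations.*

*(iii) $\mathcal T$ contains $E$, the unary empty cluster and $\Omega_1^0$, and is closed under conjunctive minors, unions, quotients and $1$-dividends.*

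The equivalence of (i) and (ii) is Lehtonen's theorem. Condition (iii) lists the hypotheses that our proof uses.

**Theorem 2.** *A class $\mathcal F$ of operations on $A$ equals $\operatorname{Pol}\mathcal T$ for some set $\mathcal T$ of clusters if and only if it is locally closed, contains all projections, and is closed under permutation of variables, addition of dummy variables and composition.*

## 3. Proof of Theorem 1

The implication (i) ⇒ (iii) is trivial.

### (ii) ⇒ (i)

Fix an $n$-ary $f\in\mathcal F$. An $f$-step keeps equal rows equal and does not increase the width. Hence $f$ satisfies $E$, $\emptyset$ and every $\Omega_m^p$. It remains to check that each construction yields a cluster satisfied by $f$ when applied to clusters satisfied by $f$.

*Unions and local closure.* A union of sets closed under $f$-steps is closed under $f$-steps. Local closure is a special case, because $\Phi=\bigcup_p(\Phi\cap\Omega_m^p)$.

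*Quotients.* If $[X|Z]\in\Phi/S$ with $X$ of width $n$, then $[X|Z|S]\in\Phi$. Hence $[fX|Z|S]\in\Phi$, that is, $[fX|Z]\in\Phi/S$.

*Conjunctive minors.* Let $y$ witness (1) for a matrix of width at least $n$. In every row $y_v$, $v\in[m]\cup V$, replace the first $n$ entries by their image under $f$. This performs an $f$-step on the given matrix and on each $y\circ h_j$. So the new family witnesses (1) for the new matrix.

*Dividends.* Suppose that $\Phi\supseteq\Omega_m^p$ and that $f$ satisfies $\Phi/S$ for all $S$ of width at least $p$. Let $[X|Z]\in\Phi$ with $X$ of width $n$. If $Z$ has width less than $p$, then $[fX|Z]\in\Omega_m^p\subseteq\Phi$. Otherwise $f$ satisfies $\Phi/Z$, which contains $X$. Then $fX\in\Phi/Z$, so again $[fX|Z]\in\Phi$.

### (iii) ⇒ (ii)

Assume (iii), and put $\mathcal F=\operatorname{Pol}\mathcal T$.

**Lemma.** *Every matrix $D$ of positive width belongs to a cluster $\Gamma_D\in\mathcal T$ whose members of width one all lie in $\mathcal FD$.*

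*Proof.* Let $D$ have rows $d_1,\dots,d_m\in A^n$. Call $(\Psi,N)$ a *test* if $N\in\Psi\in\mathcal T$ and $N$ has width $n$. Define
$$\Gamma_D=\{\,gD \;:\; q\ge0,\ \ g\colon A^n\to A^q,\ \ gN\in\Psi\text{ for every test }(\Psi,N)\,\}. \tag{2}$$

This has the form (1). Take $V$ to be a copy of $A^n$, so that a family $(y_v)_{v\in V}$ is just a map $g\colon A^n\to A^q$, and impose the following conditions.

- For each $i\in[m]$, the matrix with rows $y_i,y_{d_i}$ lies in $E$.
- For each test $(\Psi,N)$, where $N$ has rows $v_1,\dots,v_k$, the matrix with rows $y_{v_1},\dots,y_{v_k}$ lies in $\Psi$.

The first group says that $y_1,\dots,y_m$ are the rows of $gD$. The second says that $gN\in\Psi$ for every test. Thus $\Gamma_D$ is a conjunctive minor of members of $\mathcal T$, so $\Gamma_D\in\mathcal T$. Taking $g$ to be the identity map of $A^n$ shows that $D\in\Gamma_D$.

Now let $g$ be as in (2) with $q=1$. If $[X|Z]\in\Psi\in\mathcal T$ and $X$ has width $n$, then $(\Psi/Z,X)$ is a test. Hence $gX\in\Psi/Z$, that is, $[gX|Z]\in\Psi$. So $g\in\mathcal F$ and $gD\in\mathcal FD$. ∎

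Clearly $\mathcal T\subseteq\operatorname{Inv}\mathcal F$. For the reverse inclusion, we first show by induction on $p$ that every $\Phi\in\operatorname{Inv}\mathcal F$ with $\Phi\subseteq\Omega_m^p$ belongs to $\mathcal T$.

If $\Phi$ is $\emptyset$ or $\Omega_m^0$, it is a conjunctive minor of its unary version and so belongs to $\mathcal T$. This covers $p=0$.

Otherwise $p\ge1$ and $\Phi$ contains a matrix of positive width. Put $\Phi^+=\Phi\cup\Omega_m^1$. For every $S$ of positive width, $\Phi^+/S$ is contained in $\Omega_m^{p-1}$, and it belongs to $\operatorname{Inv}\mathcal F$ by the proof of (ii) ⇒ (i). By induction all these quotients belong to $\mathcal T$. Closure under $1$-dividends gives $\Phi^+\in\mathcal T$. We claim that
$$\Phi=\Phi^+\cap\bigcup_{D\in\Phi\setminus\{\varepsilon\}}\Gamma_D. \tag{3}$$
The inclusion $\subseteq$ holds because $\Gamma_D$ contains $D$, and hence also $\varepsilon$. Conversely, a member of the right side that is not in $\Phi$ must have width one. By the Lemma it equals $fD$ for some $f\in\mathcal F$ and $D\in\Phi$. But $fD\in\Phi$, since $f$ satisfies $\Phi$. This proves (3), and closure under unions and intersections gives $\Phi\in\mathcal T$.

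Finally, an arbitrary $m$-ary $\Phi\in\operatorname{Inv}\mathcal F$ is the union of the clusters $\Phi\cap\Omega_m^p$. These belong to $\operatorname{Inv}\mathcal F$, and hence to $\mathcal T$. So $\Phi\in\mathcal T$. ∎

## 4. Proof of Theorem 2

Let $\mathcal F=\operatorname{Pol}\mathcal T$. The required properties follow from four observations.

- A step by a projection only deletes columns.
- If $g$ is an injective substitution of $f$, a $g$-step consists of permuting and deleting columns, followed by an $f$-step.
- An $(f*g)$-step is a $g$-step followed by an $f$-step.
- If $gX\in\mathcal FX$ for all $X$ whose width is the arity of $g$, then each $g$-step is an $f$-step for some $f\in\mathcal F$.

Conversely, let $\mathcal F$ have the listed properties, and let $D$ be a matrix of width $n\ge1$. For $I\subseteq[n]$, let $D_I$ consist of the columns of $D$ in positions $I$, and let $x_I$ be the corresponding list of variables. Let $\Delta_D$ be the set of all matrices
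$$[\,f_1D_{I_1}\,|\cdots|\,f_qD_{I_q}\,],\qquad q\ge0,$$
where $I_1,\dots,I_q$ are pairwise disjoint nonempty subsets of $[n]$ and $f_t\in\mathcal F$ has arity $|I_t|$. This is a cluster. It contains $D$, because $\mathcal F$ contains the identity. Its members of width one lie in $\mathcal FD$, by injective substitution.

A step by a $k$-ary $f\in\mathcal F$ replaces the first $k$ columns of such a matrix by $f'D_I$, where
$$I=I_1\cup\dots\cup I_k,\qquad f'(x_I)=f\bigl(f_1(x_{I_1}),\dots,f_k(x_{I_k})\bigr).$$
Since the sets $I_t$ are disjoint, $f'$ is obtained by $k$ compositions together with permutations of variables. So $f'\in\mathcal F$, and therefore $\Delta_D\in\operatorname{Inv}\mathcal F$.

Now let $g\in\operatorname{Pol}\operatorname{Inv}\mathcal F$ be $n$-ary. For every $D$ of width $n$ we have $gD\in\Delta_D$, and hence $gD\in\mathcal FD$. Local closure gives $g\in\mathcal F$. Thus $\mathcal F=\operatorname{Pol}\operatorname{Inv}\mathcal F$. ∎

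## 5. Generalized constraints

Let $B$ be a second nonempty set of any cardinality. In this section a *function* is a map $A^n\to B$ with $n\ge1$. The set $\mathcal FD$, local closure of classes, and injective substitutions are defined as before.

An $m$-ary *generalized constraint* is a pair $(\phi,S)$ with $\phi\colon A^m\to\mathbb N\cup\{\infty\}$ and $S\subseteq B^m$. Let $\chi_X(a)$ be the number of columns of $X$ equal to $a$, and write $X\prec\phi$ if $\chi_X\le\phi$. An $n$-ary function $f$ *satisfies* $(\phi,S)$ if $fX\in S$ for every $X\prec\phi$ of width $n$. The operators Pol and Inv now refer to this relation.

The binary *equality constraint* has $\phi=\infty$ on the diagonal of $A^2$ and $\phi=0$ elsewhere, and its $S$ is the diagonal of $B^2$. The unary *empty constraint* is $(0,\emptyset)$.

The constraint $(\phi,S)$ is a *conjunctive minor* of $(\phi_j,S_j)_{j\in J}$ via a scheme $V,(h_j)_{j\in J}$ if both of the following hold.

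(a) The rows $y_1,\dots,y_m$ of every $X\prec\phi$ extend to a family $(y_v)_{v\in[m]\cup V}$ with $y\circ h_j\prec\phi_j$ for all $j$.

(b) If $b\in B^{[m]\cup V}$ and $b\circ h_j\in S_j$ for all $j$, then $(b_1,\dots,b_m)\in S$.

A set $\mathcal T$ of generalized constraints is *locally closed* if it contains $(\phi,S)$ whenever it contains $(\phi',S)$ for all $\phi'\le\phi$ of finite support. It is *closed under limits of antecedents* if it contains $(\sup_i\phi_i,S)$ whenever $\phi_0\le\phi_1\le\cdots$ and it contains every $(\phi_i,S)$.

**Theorem 3.** *A set $\mathcal T$ of generalized constraints equals $\operatorname{Inv}\mathcal F$ for some class $\mathcal F$ of functions if and only if it is locally closed, contains the equality and empty constraints, and is closed under conjunctive minors and limits of antecedents.*

*Proof.* Let $\mathcal T=\operatorname{Inv}\mathcal F$. Every function satisfies the equality and empty constraints. Suppose that $(\phi,S)$ arises from members of $\mathcal T$ by one of the three closure rules. Let $f\in\mathcal F$ be $n$-ary and let $X\prec\phi$ have width $n$. In each case $fX\in S$:

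- For a conjunctive minor, take $y$ from (a) and put $b_v=f(y_v)$. Then $b\circ h_j=f(y\circ h_j)\in S_j$ for all $j$, and (b) applies.
- For a limit, $X\prec\phi_i$ for some $i$, because $X$ has finitely many columns.
- For local closure, $\chi_X\le\phi$ has finite support, so $(\chi_X,S)\in\mathcal T$.

Conversely, let $\mathcal T$ have the listed properties, and put $\mathcal F=\operatorname{Pol}\mathcal T$. We must show that every $(\phi,S)\in\operatorname{Inv}\mathcal F$ belongs to $\mathcal T$.

Decreasing $\phi$ preserves membership in $\operatorname{Inv}\mathcal F$. By local closure we may therefore assume that $\phi$ has finite support. Since $\phi=\sup_i\min(\phi,i)$, we may also assume that its values are finite. Then $\phi=\chi_D$ for some matrix $D$, say of width $n$.

If $n=0$, then $(\phi,S)=(0,S)$ is a conjunctive minor of the empty constraint via $V=\emptyset$ and $h(1)=1$. Indeed, (a) concerns only $\varepsilon$, and (b) is vacuous.

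If $n\ge1$, use the scheme from the Lemma, with $V=A^n$. Impose the equality constraint on each pair $(i,d_i)$, where $d_i$ is row $i$ of $D$. For each $(\psi,R)\in\mathcal T$ and each $N\prec\psi$ of width $n$, impose $(\psi,R)$ on the list of rows of $N$, regarded as elements of $V$. We check (a) and (b).

For (a), every $X\prec\chi_D$ equals $gD$ for a map $g\colon A^n\to A^q$ that selects $q$ distinct coordinates in some order. Put $y_v=g(v)$ for $v\in V$. Then $y_i=y_{d_i}$ for all $i$, and $\chi_{gN}\le\chi_N\le\psi$ for all $\psi$ and $N$ as above.

For (b), the restriction of $b$ to $V$ is a function $f\colon A^n\to B$. The imposed conditions say that $f\in\mathcal F$ and $(b_1,\dots,b_m)=fD$. This column lies in $S$, because $D\prec\phi$ and $f$ satisfies $(\phi,S)$.

So $(\phi,S)$ is a conjunctive minor of members of $\mathcal T$, and it belongs to $\mathcal T$. ∎

**Theorem 4.** *A class $\mathcal F$ of functions equals $\operatorname{Pol}\mathcal T$ for some set $\mathcal T$ of generalized constraints if and only if it is locally closed and closed under permutation of variables and addition of dummy variables.*

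*Proof.* The relation $X\prec\phi$ is preserved by permuting and deleting columns, so $\operatorname{Pol}\mathcal T$ is closed under injective substitutions. It is locally closed because each requirement $fX\in S$ involves only finitely many values of $f$.

Conversely, let $\mathcal F$ have these properties, and let $D$ have width $n\ge1$. Every $X\prec\chi_D$ consists of columns of $D$ taken from distinct positions. By injective substitution, $(\chi_D,\mathcal FD)\in\operatorname{Inv}\mathcal F$. So every $n$-ary $g\in\operatorname{Pol}\operatorname{Inv}\mathcal F$ satisfies $gD\in\mathcal FD$ for all such $D$, and local closure gives $g\in\mathcal F$. ∎

## 6. Two remarks

These remarks are not used in the proofs above.

**Finite domains.** If $A$ is finite, condition (iii) of Theorem 1 needs only conjunctive minors with $V$ and $J$ finite. The proof of the Lemma shows that every $n$-ary operation outside $\mathcal F$ fails some test. There are finitely many such operations, so in (2) it suffices to keep one failed test for each. The other minors used in (iii) ⇒ (ii) are already finite.

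**Quotients and dividends cannot be omitted.** Both rules must enter any proof of Theorem 1, as the following examples on $A=\{0,1\}$ show.

First let $\mathcal T$ consist of the clusters closed under $[a|b|Z]\mapsto[a|a|Z]$, where $a$ and $b$ are columns. The arguments for (ii) ⇒ (i) give every condition in (i) except closure under dividends. The unary cluster $\Omega_1^1\cup\{[0|1],[1|0]\}$ is not in $\mathcal T$. Its quotients by matrices of positive width are contained in $\Omega_1^1$ and so belong to $\mathcal T$. Thus closure under dividends fails.

Next let $\mathcal T$ consist of the clusters that either contain the all-zero column or have no member of positive width. This set contains $E$, $\emptyset$ and all trivial clusters. It is closed under unions and dividends, and hence is locally closed. It is also closed under conjunctive minors: either some $\Phi_j$ excludes positive width, or the all-zero family witnesses (1) with $q=1$. However, $\mathcal T$ contains $\Phi=\Omega_1^1\cup\{[1|1]\}$ but not $\Phi/[1]=\{\varepsilon,[1]\}$.
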